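\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Vol}{\mathrm{Vol}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of stochastic stability in conservative systems]{A short proof of the stochastic stability of physical measures in conservative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qi, Shen and Yi proved that if a flow on a closed manifold preserves a measure with a positive Sobolev density, then the stationary densities of its small non-degenerate random perturbations are bounded above, bounded away from zero, and bounded in $W^{1,2}$, uniformly in the noise intensity. It follows that the measure is stochastically stable whenever it is physical. Their proof uses a time change and three iterations of Moser type.

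We give a short proof of this theorem under the same hypotheses, with no time change and no iteration. One truncated test function bounds the energy of the logarithm of the relative density on its super- and sublevel sets. An elementary differential inequality then bounds the oscillation of this logarithm, which gives the upper and lower bounds together, with explicit constants.
\end{abstract}

\subjclass[2020]{Primary 37A50; secondary 35B45, 35Q84, 60J60}
\keywords{stochastic stability, conservative system, physical measure, stationary measure, level set}

\maketitle
\tableofcontents

\section{\bf Introduction}

A dynamical system usually has many invariant measures, and there are two classical ways to single out the relevant ones. One may ask that the measure describe the time averages along a set of orbits of positive volume, which leads to physical measures \cite{Young}. One may also ask that it be recovered when noise is added to the system and then sent to zero, which leads to stochastic stability \cite{Kifer}.

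For conservative flows, Qi, Shen and Yi \cite{QSY} showed that the first property of the reference measure implies the second, with no hyperbolicity assumption. The substance of their result is a set of bounds on stationary densities that do not deteriorate as the noise vanishes. The purpose of this paper is to derive these bounds, and with them the main theorem of \cite{QSY}, from two short lemmas.

\subsection{Setup}

We work in the framework of \cite{QSY}. Throughout, $M$ is a smooth, closed, connected Riemannian manifold of dimension $d\geq2$ with $\Vol(M)=1$, and $\vp^t$ is the flow of
\begin{equation}\label{ode}
\dot x=B(x)
\end{equation}
for a Lipschitz vector field $B$ on $M$. The flow is assumed to be \emph{conservative}: it preserves a probability measure $\mu_0$ whose density $u_0$ is positive and lies in $W^{1,p_0}$ for some $p_0>d$. For small $\ep>0$, the perturbed system is the Stratonovich equation
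\begin{equation}\label{sde}
dX_t=\big(B+\ep^2A_0^\ep\big)(X_t)\,dt+\ep\sum_{i=1}^mA_i^\ep(X_t)\circ dW^i_t,
\end{equation}
whose generator is
$$
\LL_\ep=\frac{\ep^2}{2}\sum_{i=1}^m(A_i^\ep)^2+\ep^2A_0^\ep+B.
$$

\begin{defn}[Admissible class]
The class $\mathcal A$ consists of the families $A=\{A_0^\ep,\dots,A_m^\ep\}_\ep$ of vector fields, $m\geq d$, for which there are $p>d$ and $\la>0$ such that
\begin{itemize}
\item[\bf(A1)] $\|A_0^\ep\|_p+\max_{1\leq i\leq m}\|A_i^\ep\|_{1,p}\lesssim1$;
\item[\bf(A2)] $\sum_{i=1}^m|A_i^\ep f|^2\geq\la|\nabla f|^2$ a.e., for all $\ep$ and all $f\in W^{1,1}$.
\end{itemize}
\end{defn}

Replacing both exponents by the smaller one, we take $p_0=p$. For $A\in\mathcal A$ and each fixed $\ep$, there is exactly one \emph{stationary measure}, that is, a probability measure $\mu_\ep$ with
\begin{equation}\label{stationary}
\int\LL_\ep f\,d\mu_\ep=0,\quad\forall f\in C^2.
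\end{equation}
It has a continuous, positive density $u_\ep\in W^{1,p}$. This classical fact, recalled in Theorem \ref{thm-fixed-noise}, serves to define $u_\ep$ and gives no uniformity in $\ep$. We write $\MM_A$ for the set of weak* limit points of $\mu_\ep$ as $\ep\to0$.

\begin{defn}[Stochastic stability and physical measures]
Let $\mu$ be an invariant probability measure of \eqref{ode}. It is \emph{stochastically stable} with respect to $\mathcal A$ if $\MM_A=\{\mu\}$ for every $A\in\mathcal A$. It is \emph{physical} if its basin
$$
\left\{x\in M:\ \lim_{t\to\infty}\frac1t\int_0^tf(\vp^s(x))\,ds=\int f\,d\mu\ \text{ for all }f\in C^0\right\}
$$
has positive volume.
\end{defn}

\subsection{Statement of the main result}

The following is \cite[Theorem 1.1]{QSY}.

\begin{thm}\label{thm-main}
In the above setting:
\begin{itemize}
\item[(1)] Every $A\in\mathcal A$ satisfies
$$
\|u_\ep\|_{1,2}\lesssim1\quad\text{and}\quad1\lesssim\min u_\ep\leq\max u_\ep\lesssim1,
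$$
and every element of $\MM_A$ is an invariant measure with a density $u\in W^{1,2}$ such that $u,\frac1u\in L^\infty$.
\item[(2)] The measure $\mu_0$ is stochastically stable with respect to $\mathcal A$ if it is physical.
\item[(3)] The same is true if no invariant probability measure other than $\mu_0$ has a density in $W^{1,2}$.
\end{itemize}
Under the hypothesis of (2) or of (3), $u_\ep\to u_0$ as $\ep\to0$, weakly in $W^{1,2}$ and strongly in $L^q$ for every $q\in[1,\infty)$.
\end{thm}

\begin{rem}
Some comments on the proof are in order.
\begin{itemize}
\item[(i)] The proof in \cite{QSY} first makes $B$ divergence-free by a time change. It then establishes the $W^{1,2}$ bound by interpolation, runs Moser's iteration for $u_\ep$ and for $1/u_\ep$, and connects the two through the exponential integrability of $\ln u_\ep$. This last step needs a third iteration, on the moments of $\ln u_\ep$.

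\item[(ii)] We estimate only the function $w_\ep=\ln(u_\ep/u_0)$. Testing the equation with a truncation of $u_0/u_\ep$ eliminates both $B$ and $\ep$. What remains says that on the sets $\{w_\ep>k\}$ and $\{w_\ep<k\}$, the energy of $w_\ep$ is dominated by that of a vector field which is bounded in $L^p$ (Lemma \ref{lem-energy}). This is enough for the conclusion of Morrey's inequality to hold (Lemma \ref{lem-osc}). Since the two tails of $w_\ep$ play the same role, the lower bound needs no separate argument.

\item[(iii)] The resulting constants are explicit, and $B$ does not appear in them. See Theorem \ref{thm-estimate} and Remark \ref{rem-sharp}.
\end{itemize}
\end{rem}

Stochastic stability of conservative flows was studied before \cite{QSY} by Aizicovici and Young \cite{AY}, on the circle and for homogeneous noise. Our ingredients have the following origins. That an incompressible drift disappears when the equation is tested with a function of the solution is also the starting point of \cite{QSY}, where it is applied to powers of $u_\ep$ and of $\ln u_\ep$. The same cancellation underlies the drift-independent $L^\infty$ bounds of Berestycki, Kiselev, Novikov and Ryzhik \cite{BKNR}. Truncation at a variable level is the method of De Giorgi and Stampacchia \cite{Stampacchia}, and the differential inequality in Lemma \ref{lem-osc} is the one in Ladyzhenskaya and Ural'tseva \cite[Chapter 2, Lemma 5.1]{LU}. Logarithmic estimates for non-coercive convection--diffusion equations appear in Droniou \cite{Droniou}, Boccardo \cite{Boccardo}, and Droniou and V\'azquez \cite{DV}. The reduction of (2) to (3) is a standard argument, close to \cite[Lemma 3.2]{QSY}. Our contribution is the observation that the truncation method, applied directly to $\ln(u_\ep/u_0)$, gives all the estimates in Theorem \ref{thm-main} at once. No result proved in \cite{QSY} is used, and the other theorems of that paper are not addressed here.

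\subsection{Organization and notations}

Section \ref{sec-estimates} contains the uniform estimates, and Section \ref{sec-proof} deduces Theorem \ref{thm-main} from them. The standard facts on stationary measures and Sobolev spaces that we need are stated in Appendices \ref{app-measures} and \ref{app-sobolev}.

\medskip

{\bf Notation.}
\begin{itemize}
\item $|E|=\Vol(E)$ and $\int f=\int_Mf\,d\Vol$. Densities are taken with respect to $\Vol$.
\item $\|\cdot\|_q$ and $\|\cdot\|_{1,q}$ are the norms of $L^q=L^q(M)$ and $W^{1,q}=W^{1,q}(M)$. Elements of $W^{1,p}$ are identified with their continuous representatives.
\item A vector field $X$ acts on functions by $Xf=\langle X,\nabla f\rangle$.
\item $a\lesssim b$ means $a\leq Cb$ with $C$ independent of $\ep$.
\end{itemize}

\section{\bf Uniform estimates}\label{sec-estimates}

Fix $A\in\mathcal A$. Since $u_\ep$ and $u_0$ are positive and continuous on the compact manifold $M$,
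$$
w_\ep:=\ln\frac{u_\ep}{u_0}\in W^{1,p}.
$$
Define a vector field $Y_\ep$ and two numbers by
$$
Y_\ep:=\sum_{i=1}^m\frac{\dv(u_0A_i^\ep)}{u_0}A_i^\ep-2A_0^\ep,\qquad
K_\ep:=\frac1\la\sqrt{\frac{\max u_0}{\min u_0}}\,\|Y_\ep\|_p,\qquad
\delta:=\frac1d-\frac1p>0.
$$
By {\bf(A1)} and the embedding $W^{1,p}\subset C^0$, we have $K_\ep\lesssim1$.

For $f\in C^2$, integration by parts gives
$$
\int u_\ep\,(A_i^\ep)^2f=-\int(A_i^\ep f)\dv(e^{w_\ep}u_0A_i^\ep)
=-\int u_\ep\,(A_i^\ep f)\left(A_i^\ep w_\ep+\frac{\dv(u_0A_i^\ep)}{u_0}\right).
$$
Hence \eqref{stationary} takes the form
\begin{equation}\label{weak}
\int u_\ep\,Bf=\frac{\ep^2}{2}\int u_\ep\left(\sum_{i=1}^m(A_i^\ep w_\ep)(A_i^\ep f)+Y_\ep f\right),\quad\forall f\in W^{1,2}.
\end{equation}
The extension from $C^2$ to $W^{1,2}$ is by density, because $u_\ep$, $B$ and $A_1^\ep,\dots,A_m^\ep$ are bounded and $\nabla w_\ep,Y_\ep\in L^2$. Conservativeness enters through the identity
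\begin{equation}\label{conservative}
\int u_0\,Bf=0,\quad\forall f\in W^{1,2},
\end{equation}
which is the infinitesimal form of the invariance of $\mu_0$ (Lemma \ref{lem-invariance}).

The goal of this section is the following estimate. In it, $S=S(M)$ is the constant of the Sobolev--Poincar\'e inequality \eqref{SP}.

\begin{thm}\label{thm-estimate}
For every $\ep$,
$$
\|\nabla w_\ep\|_2\leq K_\ep\quad\text{and}\quad\|w_\ep\|_\infty\leq4S\left(1+\frac1\delta\right)K_\ep.
$$
\end{thm}

The proof rests on two lemmas. The first uses the equation.

\begin{lem}\label{lem-energy}
Let $k\in\mathbb R$, and let $E$ be either $\{w_\ep>k\}$ or $\{w_\ep<k\}$. Then
$$
\|\nabla w_\ep\|_{L^2(E)}\leq K_\ep|E|^{\frac12-\frac1p}.
$$
\end{lem}

\begin{proof}
Put $z=\max\{w_\ep,k\}$ in the first case and $z=\min\{w_\ep,k\}$ in the second, so that $\nabla z=1_E\nabla w_\ep$. We test \eqref{weak} with $f=-e^{-z}$. As $z=w_\ep$ on $E$ and $\nabla z=0$ a.e. off $E$,
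$$
u_\ep\nabla f=u_0e^{w_\ep-z}\nabla z=u_0\nabla z.
$$
The left-hand side of \eqref{weak} is therefore $\int u_0Bz$, which vanishes by \eqref{conservative}. Dividing by $\ep^2/2$, we are left with
$$
\sum_{i=1}^m\int|A_i^\ep z|^2\,d\mu_0=-\int Y_\ep z\,d\mu_0\leq\int_E|Y_\ep|\,|\nabla z|\,d\mu_0.
$$
By {\bf(A2)} and the Cauchy--Schwarz inequality,
$$
\la^2\int_E|\nabla w_\ep|^2\,d\mu_0\leq\int_E|Y_\ep|^2\,d\mu_0.
$$
It remains to use $\min u_0\leq u_0\leq\max u_0$ and H\"older's inequality $\int_E|Y_\ep|^2\leq\|Y_\ep\|_p^2|E|^{1-\frac2p}$.
\end{proof}

The second lemma concerns an arbitrary function.

\begin{lem}\label{lem-osc}
Let $w\in W^{1,2}\cap C^0$ and $K\geq0$. Suppose that $\|\nabla w\|_{L^2(E)}\leq K|E|^{\frac12-\frac1p}$ for all sets $E$ of the form $\{w>k\}$ or $\{w<k\}$. Then
$$
\max w-\min w\leq4S\left(1+\frac1\delta\right)K.
$$
\end{lem}

\begin{proof}
Let $k_0$ be a median of $w$, so that $\{w>k_0\}$ and $\{w<k_0\}$ have volume at most $\frac12$. Set $L=2SK$ and $\theta=\frac{\delta}{1+\delta}$. The hypothesis is unchanged under $w\mapsto-w$, so it suffices to show that $\max w-k_0\leq L/\theta$. We may assume that $\max w>k_0$.

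For $k_0\leq k<\max w$, let
$$
E_k=\{w>k\},\qquad v=\max\{w-k,0\},\qquad F(k)=\int v=\int_k^\infty|E_t|\,dt>0.
$$
Using in turn $|E_k|\leq\frac12$, H\"older's inequality with \eqref{SP}, and the Cauchy--Schwarz inequality with the hypothesis, we find
$$
\frac12F(k)\leq(1-|E_k|)F(k)=\int_{E_k}\Big(v-\int v\Big)\leq S|E_k|^{\frac1d}\int_{E_k}|\nabla w|\leq SK|E_k|^{1+\delta}.
$$
Thus $0<F(k)\leq L|E_k|^{1+\delta}$, and in particular $F(k_0)\leq L$. The function $F$ is Lipschitz with $F'(k)=-|E_k|$ a.e. Since $1-\theta=\frac1{1+\delta}$, it follows that
$$
-(F^\theta)'(k)=\frac{\theta\,|E_k|}{F(k)^{1-\theta}}\geq\theta L^{\theta-1}\quad\text{for a.e. }k\in(k_0,\max w).
$$
Integrating from $k_0$ to any $k<\max w$ gives $\theta L^{\theta-1}(k-k_0)\leq F(k_0)^\theta\leq L^\theta$, that is, $k-k_0\leq L/\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-estimate}]
The gradient bound is Lemma \ref{lem-energy} with $E=M$, which corresponds to $k<\min w_\ep$. Next, $\int e^{w_\ep}d\mu_0=\int u_\ep=1$ forces $\min w_\ep\leq0\leq\max w_\ep$. Hence $\|w_\ep\|_\infty\leq\max w_\ep-\min w_\ep$, and the second bound follows from Lemmas \ref{lem-energy} and \ref{lem-osc}.
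\end{proof}

\begin{rem}\label{rem-sharp}
On the flat torus, take $B=0$, $u_0=1$, $A_i^\ep=\partial_i$ for $1\leq i\leq d$, and $A_0^\ep=\frac12\nabla V_\ep$ with $V_\ep$ smooth. Then $Y_\ep=-\nabla V_\ep$ and $w_\ep=V_\ep-\ln\int e^{V_\ep}$, and the second bound of Theorem \ref{thm-estimate} becomes Morrey's inequality. So its linear dependence on $\|Y_\ep\|_p$ cannot be improved, and no such bound holds for $p=d$.
\end{rem}

\section{\bf Proof of the main result}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(1) Theorem \ref{thm-estimate} and $K_\ep\lesssim1$ give $\|w_\ep\|_\infty+\|\nabla w_\ep\|_2\lesssim1$. The stated bounds follow, because
$$
u_\ep=u_0e^{w_\ep}\quad\text{and}\quad\nabla u_\ep=e^{w_\ep}(\nabla u_0+u_0\nabla w_\ep).
$$

By Rellich's theorem, every sequence $\ep_n\to0$ has a subsequence along which $u_\ep$ converges to some $u$ weakly in $W^{1,2}$ and almost everywhere. The limit $u$ is a probability density with the same upper and lower bounds. By bounded convergence, the subsequence also converges in $L^q$ for every $q<\infty$. For fixed $f\in W^{1,2}$, the right-hand side of \eqref{weak} is $O(\ep^2)$, so $\int u\,Bf=0$. By Lemma \ref{lem-invariance}, the measure $u\,d\Vol$ is invariant. Applying this to a sequence along which $\mu_\ep$ converges to a given element of $\MM_A$ completes the proof of (1).

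\medskip

(3) Under this hypothesis, every subsequential limit $u$ found above equals $u_0$. Hence the whole family $u_\ep$ converges to $u_0$, weakly in $W^{1,2}$ and strongly in $L^q$ for every $q<\infty$. In particular, $\MM_A=\{\mu_0\}$.

\medskip

(2) We show that the hypothesis of (3) holds. The basin $G$ of $\mu_0$ is a flow-invariant Borel set, and $\mu_0(G)>0$ because $|G|>0$ and $u_0>0$. If $\nu$ is any invariant probability measure with $\nu(G)=1$, then bounded convergence gives, for all $f\in C^0$,
$$
\int f\,d\nu=\int_G\left(\frac1t\int_0^tf\circ\vp^s\,ds\right)d\nu\longrightarrow\int f\,d\mu_0\quad\text{as }t\to\infty,
$$
and so $\nu=\mu_0$. Taking $\nu=\mu_0(\,\cdot\cap G)/\mu_0(G)$ shows that $\mu_0(G)=1$, that is, $|G|=1$. Every invariant probability measure with a density then gives full mass to $G$, and therefore equals $\mu_0$.
\end{proof}

\appendix

\section{\bf Stationary and invariant measures}\label{app-measures}

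The following result, quoted for a fixed operator, is part of the standing setup of \cite{QSY}.

\begin{thm}[\cite{BKR,BKRS,BRS}]\label{thm-fixed-noise}
Let $\LL$ be an operator on $M$ which in local coordinates reads $\sum a^{jk}\partial_j\partial_k+\sum b^j\partial_j$, where $(a^{jk})$ is symmetric and positive definite, $a^{jk}\in W^{1,p}_{loc}$ and $b^j\in L^p_{loc}$ for some $p>d$. Among the probability measures with respect to which the coefficients are locally integrable, exactly one satisfies $\int\LL f\,d\mu=0$ for all $f\in C^2$. It has a continuous, strictly positive density in $W^{1,p}$.
\end{thm}

By {\bf(A1)} and {\bf(A2)}, this applies to each $\LL_\ep$. We also include the proof of the usual criterion for invariance, since $B$ is only Lipschitz.

\begin{lem}\label{lem-invariance}
Let $u\in L^2$ be a probability density. The measure $u\,d\Vol$ is invariant under $\vp^t$ if and only if $\int u\,Bf=0$ for all $f\in W^{1,2}$.
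\end{lem}

\begin{proof}
For $f\in C^1$, the function $f_t=f\circ\vp^t$ is Lipschitz, so it belongs to $W^{1,2}$ and is differentiable a.e. At a point $x$ of differentiability,
$$
Bf_t(x)=\frac{d}{ds}\Big|_{s=0}f_t(\vp^s(x))=\partial_tf_t(x).
$$
As $\partial_tf_t=(Bf)\circ\vp^t$ is bounded and continuous, we obtain $\frac{d}{dt}\int uf_t=\int u\,Bf_t$ for every $t$. If the stated condition holds, this derivative vanishes, and the measure is invariant. Conversely, invariance gives the condition for $f\in C^1$ on taking $t=0$, and then for $f\in W^{1,2}$ by density.
\end{proof}

\section{\bf Sobolev spaces on manifolds}\label{app-sobolev}

We used the following textbook facts; see \cite[Chapter 2]{Hebey} and \cite[Section 7.4]{GT}.
\begin{itemize}
\item[(1)] (Sobolev--Poincar\'e inequality) There is $S=S(M)$ such that
\begin{equation}\label{SP}
\Big\|v-\int v\Big\|_{\frac{d}{d-1}}\leq S\|\nabla v\|_1,\quad\forall v\in W^{1,1}.
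\end{equation}
\item[(2)] (Embeddings) Smooth functions are dense in $W^{1,2}$, the inclusion $W^{1,2}\subset L^2$ is compact, and $W^{1,p}\subset C^0$ continuously for $p>d$.
\item[(3)] (Truncation) If $w\in W^{1,q}$ and $k\in\mathbb R$, then $\max\{w,k\}$ and $\min\{w,k\}$ belong to $W^{1,q}$, with gradients $1_{\{w>k\}}\nabla w$ and $1_{\{w<k\}}\nabla w$, respectively.
\end{itemize}

\end{document}
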